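\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\tm}{t_{\mathrm{mix}}}
\newcommand{\tr}{t_{\mathrm{rel}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\T}{\mathsf{T}}

\begin{document}
\title{The Cutoff Phenomenon for Chaotic Iterations\\Application to Pseudorandom Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chaotic iterations update one of $N$ Boolean cells at each step. Their use in information security rests on mixing properties, and this paper determines how fast mixing occurs. For every topologically mixing iterate function with a bounded number of stable cells per state, the mixing time is $\frac14N\ln N+O(N+\tr)$, where $\tr$ is the relaxation time. Cutoff holds if and only if $\tr=o(N\ln N)$. Neither reversibility nor a uniform equilibrium is assumed. For iterations with expansivity constant $1$, the criterion reduces to counting states. As an application, the walk on the $N$-cube without a Hamiltonian cycle is shown to have a Gaussian cutoff profile that does not depend on the cycle. This proves, in a sharp form, a conjecture of Contassot-Vivier, Couchot, Guyeux, and H\'eam, whose upper bound was quadratic.
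\end{abstract}

\section{INTRODUCTION}

Chaotic iterations (CIs) come from the theory of asynchronous computation \cite{CM}. A Boolean map $f$ on $N$ cells is given, and a sequence called the strategy selects the cell to update at each step. Guyeux and Bahi \cite{GB} model this process by a continuous map $G_f$. For the vectorial negation $f_0$, they prove that $G_{f_0}$ is chaotic in the sense of Devaney and has expansivity constant $1$. They also state that it is topologically mixing with infinite entropy, and they build a hash function on it. These last two statements need a correction, given in Section~\ref{sec:top}.

Later work has enlarged the family of iterate functions. Bahi, Couchot, Guyeux, and Richard \cite{BCGR} showed that $G_f$ is chaotic exactly when the iteration graph of $f$ is strongly connected. This does not say how many iterations are needed to forget the initial state. That question has been studied for the functions obtained by removing a Hamiltonian cycle from the $N$-cube \cite{CHGWB,CCGH}. The best bound we know is that of Contassot-Vivier, Couchot, Guyeux, and H\'eam \cite{CCGH}. They prove that the lazy walk mixes in $O(N^2)$ steps, and conjecture that the true order is $N\ln N$.

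In this paper, we determine the mixing time for a much larger class: all mixing functions that leave at most $D$ cells unchanged in each state, for any fixed $D$. The main result, Theorem~\ref{th:main}, gives
\[
\tm(\varepsilon)=\tfrac14N\ln N+O_{D,\varepsilon}(N+\tr),
\]
where $\tr$ depends only on the second largest eigenvalue modulus of the transition matrix. Convergence is abrupt, that is, there is a cutoff, if and only if $\tr=o(N\ln N)$. The case $D\le1$ consists of the CIs having the same expansivity constant as $f_0$. There we compute $N+\tr$ up to absolute constants (Theorem~\ref{th:exp}). For the cube without a Hamiltonian cycle we obtain the mixing time up to $o(N)$ (Theorem~\ref{th:ham} and Corollary~\ref{cor:ham}).

Our cutoff criterion is the product condition $\tr=o(\tm)$ proposed by Peres. It does not imply cutoff in general \cite[Chapter 18]{LP}. It does for lazy birth-and-death chains \cite{DLP}, for lazy walks on trees \cite{BHP}, and, under restrictions, for walks on abelian and nilpotent groups \cite{BHS,HHS}. A local version of the condition is treated in \cite{PS}. The chains considered here are in general not reversible, have no symmetry, and have no explicit stationary law. The unperturbed cube was analyzed by Diaconis, Graham, and Morrison \cite{DGM}, and the profile in Corollary~\ref{cor:ham} is theirs.

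\medskip
Section~\ref{sec:recalls} fixes the notation, and Section~\ref{sec:top} settles the qualitative properties of $G_f$. The main theorem is proved in Section~\ref{sec:cutoff}. Section~\ref{sec:exp} deals with expansive iterations, and Section~\ref{sec:ham} contains the application to generators. A summary and open questions close the paper.

\section{BASIC RECALLS}\label{sec:recalls}

This section gathers the definitions used for CIs and for Markov chains.

\subsection{Chaotic iterations}

Let $N\ge3$. We write Boolean values as signs, so the set of states is $\Omega=\{-1,1\}^N$ and the negation is $f_0(x)=-x$. Switching cell $i$ in $x$ gives $x^{(i)}$, and we put $x^{(0)}=x$. For $f:\Omega\to\Omega$, let $F_f(i,x)$ be the state $x$ with $x_i$ replaced by $f_i(x)$. The iteration graph $\Gamma(f)$ has the arcs $x\to F_f(i,x)$.

Let $\mathbb S=\{1,\dots,N\}^{\mathbb N}$ be the set of strategies, with shift $\sigma$. Following \cite{GB,BCGR}, define on $\mathcal X=\mathbb S\times\Omega$
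\[
G_f(S,x)=(\sigma(S),F_f(S^0,x)).
\]
The distance between $(S,x)$ and $(\check S,\check x)$ is the Hamming distance between $x$ and $\check x$, plus $\frac9N\sum_{k\ge0}10^{-k-1}|S^k-\check S^k|$. The latter term is less than $1$.

\begin{definition}
$G_f$ is \emph{topologically mixing} if, for all nonempty open sets $V,V'$, the set $G_f^n(V)$ meets $V'$ for every large $n$. It is \emph{$1$-expansive} if any two distinct orbits are at distance at least $1$ at some time.
\end{definition}

\begin{definition}
Cell $i$ is \emph{stable} at $x$ if $f_i(x)=x_i$. The \emph{defect} $D(f)$ is the largest number of stable cells at a state.
\end{definition}

\subsection{Mixing times}

When the terms of the strategy are independent and uniform, the states form a Markov chain with matrix
\[
P(x,y)=\tfrac1N\,\#\{i:F_f(i,x)=y\}.
\]
Let $U$ be the uniform law on $\Omega$. Unless another measure is indicated, means, densities, inner products, and the norms $\|\cdot\|_p$ of functions refer to $U$. For a signed measure, $|\mu|_1=\sum_y|\mu(y)|$ and $\|\mu\|_\TV=\frac12|\mu|_1$. The transpose $P^\T$ acts on densities. It contracts $\|\cdot\|_1$ and preserves the space $L^2_0$ of functions with mean zero.

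Let $\lambda$ be the spectral radius of $P^\T$ on $L_0^2$. This is the second largest eigenvalue modulus of $P$, counted with multiplicity. If $\lambda<1$, there is a unique stationary law $\pi$, and we set
\[
d(n)=\max_x\|P^n(x,\cdot)-\pi\|_\TV,\qquad \tm(\varepsilon)=\min\{n:d(n)\le\varepsilon\},
\]
\[
\tr=\frac1{1-\lambda},\qquad \tau=N+\tr,\qquad t^*=\tfrac14N\ln N .
\]
The function $d$ is nonincreasing.

\begin{definition}
A sequence of iterate functions with $N\to\infty$ has \emph{cutoff} if $\tm(\varepsilon)/\tm(1/4)\to1$ for every $\varepsilon\in(0,1)$.
\end{definition}

We shall often use the following case of H\"older's inequality, valid on any probability space:
\begin{equation}\label{eq:holder}
\|g\|_2\le\|g\|_1^{1/3}\|g\|_4^{2/3}.
\end{equation}

\section{TOPOLOGICAL PROPERTIES OF CHAOTIC ITERATIONS}\label{sec:top}

The qualitative questions of \cite{GB} can be answered for every $f$ by standard symbolic dynamics \cite{LM}.

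\begin{proposition}\label{prop:top}
Let $f:\Omega\to\Omega$.
\begin{enumerate}
\item $G_f$ is topologically mixing if and only if $\Gamma(f)$ is strongly connected and $f\ne f_0$. In that case $\lambda<1$.
\item $G_f$ is $1$-expansive if and only if $D(f)\le1$.
\item The topological entropy of $G_f$ is $\ln N$.
\end{enumerate}
\end{proposition}

\begin{proof}
A cylinder $Z$ of length $k$ is defined by fixing the state and the first $k$ terms of the strategy. Cylinders form a basis of the topology. We have $G_f^k(Z)=\mathbb S\times\{y\}$ for some $y$, so $G_f^{k+n}(Z)=\mathbb S\times\{z:P^n(y,z)>0\}$. Hence $G_f$ is mixing exactly when $P$ is primitive. If $f\ne f_0$, then $\Gamma(f)$ has a loop, and primitivity is equivalent to strong connectivity. If $f=f_0$, then $\prod_ix_i$ changes sign at each step, so $P$ is not primitive.

Two points are at distance at least $1$ exactly when their states differ. If $D(f)\le1$, then each map $i\mapsto F_f(i,x)$ is injective, so the successive states determine the strategy. If $i\ne j$ are both stable at $x$, then $(iS,x)$ and $(jS,x)$ have the same successive states.

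Finally, points whose strategies differ within the first $n$ terms are $(n,\frac9{10N})$-separated. Given $\varepsilon>0$, there is $k$ such that an $(n,\varepsilon)$-separated set has at most one point in each of the $2^NN^{n+k}$ cylinders of length $n+k$. The entropy is thus $\ln N$.
\end{proof}

\begin{remark}
Contrary to what is stated in \cite{GB}, $G_{f_0}$ is not mixing and its entropy is finite. The parity obstruction for $f_0$ already appears in \cite[Corollary 1]{CCGH}. The first item is \cite[Lemma 3]{BCGR}, with this exception added.
\end{remark}

The function $d$ measures the speed of topological mixing. Let $\mathbf b$ be the uniform product measure on $\mathbb S$, so that $\mathbf b\otimes\pi$ is $G_f$-invariant. The map $G_f^{k+n}$ sends the uniform law on a cylinder of length $k$ to some $\mathbf b\otimes P^n(y,\cdot)$. Thus $d(n)$ is the largest distance from such an image to the invariant measure.

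\section{CUTOFF FOR CHAOTIC ITERATIONS}\label{sec:cutoff}

We can now state the main result.

\begin{theorem}\label{th:main}
For every $D\ge1$ there is a constant $C=C(D)$ with the following property. Let $D(f)\le D$ and $\lambda<1$. Then, for all integers $n\ge0$ and reals $s\ge0$:
\begin{enumerate}
\item[(i)] if $n\le t^*-sN$, then $d(n)\ge1-C\exp(-e^{4s}/C)$;
\item[(ii)] if $n\ge t^*+s\tau$, then $d(n)\le Ce^{-s/C}$;
\item[(iii)] $d(n)\ge\lambda^n/2$.
\end{enumerate}
In particular, $\tm(\varepsilon)=t^*+O_{D,\varepsilon}(\tau)$, and $\tm(1/4)$ has order $N\ln N+\tr$. A sequence of such functions has cutoff if and only if $\tr=o(N\ln N)$.
\end{theorem}

The proof has two parts. We first show that the density of the chain is bounded in $L^2$ from time $t^*+N$ on, whatever $f$ is. We then show that the eigenvalues alone control the remaining time, although $P$ need not be normal.

\subsection{Comparison with independent cells}

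For $0\le r<1$, define the product measure
\[
\nu_r^x(y)=2^{-N}\prod_{i=1}^N(1+rx_iy_i).
\]
Put $r_n=e^{-2n/N}$, $\rho=e^{-2}$, $T(x,y)=\nu^x_\rho(y)$, and $K=13e^{2D}$. The matrix $T$ is symmetric, and $\nu_r^xT=\nu^x_{\rho r}$.

\begin{lemma}\label{lem:dom}
If $D(f)\le D$ and $N\le n\le2N$, then $P^n(x,y)\le K\nu^x_{r_n}(y)$ for all $x,y$.
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix of the cube. Then $NP\le DI+A$ entrywise. If $x$ and $y$ differ in $k$ cells, then $e^{zA}(x,y)=(\sinh z)^k(\cosh z)^{N-k}$. Cauchy's formula on the circle $z=te^{\mathrm i\phi}$, with $t=n/N\in[1,2]$, gives
\[
P^n(x,y)\le\frac{n!\,e^{Dt}}{N^nt^n}\cdot\frac1{2\pi}\int_0^{2\pi}|\sinh z|^k|\cosh z|^{N-k}\,d\phi .
\]
For $b>0$ we have $|1+be^{2\mathrm i\phi}|\le1+b-\frac{2b}{1+b}\sin^2\phi$. Apply this to the first two terms of the power series of $\sinh$ and $\cosh$, and bound the other terms by their moduli. This yields
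\[
|\sinh z|\le\sinh t-\tfrac27\sin^2\phi,\qquad|\cosh z|\le\cosh t-\tfrac27\sin^2\phi .
\]
As $\sinh t\le\cosh t\le4$, the integrand is at most $(\sinh t)^k(\cosh t)^{N-k}e^{-N\sin^2\phi/14}$. Since $\sin\phi\ge2\phi/\pi$ on $[0,\pi/2]$, the mean of the last factor is at most $\sqrt{14\pi}/(2\sqrt N)$. With $n!\le e\sqrt n\,(n/e)^n$, we get
\[
P^n(x,y)\le e\sqrt{7\pi}\,e^{2D}\,(e^{-t}\sinh t)^k(e^{-t}\cosh t)^{N-k}\le K\nu^x_{r_n}(y).\qedhere
\]
\end{proof}

The next lemma is a non-sharp biased form of Bonami's hypercontractive inequality \cite{Bon,OD}.

\begin{lemma}\label{lem:hyp}
Let $0\le r\le\rho$, and define $g'$ from $g$ by $(g\nu_r^x)T=g'\nu^x_{\rho r}$. Then $\|g'\|_{L^4(\nu^x_{\rho r})}\le\|g\|_{L^2(\nu^x_r)}$.
\end{lemma}

\begin{proof}
If $X$ has law $\nu_r^x$ and $Y$ is obtained from $X$ by one step of $T$, then $g'(Y)=\E[g(X)\mid Y]$. By Minkowski's inequality, the estimate tensorizes \cite[Chapter 10]{OD}, so one cell is enough. Let $\hat X,\hat Y$ be $X,Y$ centered and normalized to variance $1$. Their correlation $\kappa$ lies in $[0,\rho]\subset[0,1/7]$, and $|\hat Y|\le2$. If $g=a+b\hat X$, then $g'=a+b\kappa\hat Y$, and
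\[
\E g'^4\le a^4+6\kappa^2a^2b^2+8\kappa^3|a||b|^3+4\kappa^4b^4\le(a^2+b^2)^2.\qedhere
\]
\end{proof}

Lemma~\ref{lem:dom} costs a factor $K$ every $N$ steps. Hypercontractivity prevents these factors from accumulating. Measuring the chain against a moving product measure is in the spirit of Yau's relative entropy method \cite{Yau}.

\begin{proposition}\label{prop:L4}
Let $D(f)\le D$ and $n_0=N+\lfloor t^*\rfloor$.
\begin{enumerate}
\item[(a)] For $n\ge N$, the ratio $\varphi_n=P^n(x,\cdot)/\nu^x_{r_n}$ satisfies $\|\varphi_n\|_{L^4(\nu^x_{r_n})}\le K^3$.
\item[(b)] For $n\ge n_0$, the density of $P^n(x,\cdot)$ has $L^2$ norm at most $3K^3$. So has the density of every stationary law.
\item[(c)] For every $l\ge1$ and every $w$, we have $\|(P^\T)^{lN}w\|_4\le K^3\|w\|_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $N\le n<2N$, (a) follows from Lemma~\ref{lem:dom}. Suppose that it holds for $n$. Using $P^N\le KT$, Lemma~\ref{lem:hyp}, and \eqref{eq:holder}, with norms taken for the corresponding measures,
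\[
\|\varphi_{n+N}\|_4\le K\|\varphi_n\|_2\le K\|\varphi_n\|_1^{1/3}\|\varphi_n\|_4^{2/3}\le K^3 .
\]
The same induction with $r=0$ proves (c), because $|(P^\T)^Nw|\le K\,T|w|$ and $P^\T$ contracts $L^1$.

For (b), let $v$ be the density of $\nu=\nu^x_{r_n}$. As $Nr_n^2\le1$,
\[
\|\varphi_nv\|_2^2=\E_\nu[\varphi_n^2v]\le K^6(\E_Uv^3)^{1/2}=K^6(1+3r_n^2)^{N/2}\le9K^6 .
\]
A stationary law is a mixture of the laws $P^n(x,\cdot)$.
\end{proof}

\subsection{From eigenvalues to contraction}

An operator that maps $L^2$ into $L^4$ is called hyperbounded. The next lemma is a dimension-free relative of the spectral gap theorems of Miclo \cite{Mic} and Gl\"uck \cite{Glu} for such operators, and of the asymptotic periodicity theorem of \cite{LLY}. We prove the form that we need.

\begin{lemma}\label{lem:spec}
For every $L\ge1$ there is an integer $m(L)$ with the following property. Let $M$ be a stochastic matrix on a finite set with uniform law $U$, and let $Q=M^\T$. Assume that $\|Q^nw\|_4\le L\|w\|_2$ for all $n\ge1$ and all $w$. Assume also that $Q$ has spectral radius at most $1/2$ on $L_0^2$. Then $\|Q^{m(L)}w\|_2\le e^{-1}\|w\|_2$ for all $w\in L_0^2$.
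\end{lemma}

\begin{proof}
If $u$ is a probability density, \eqref{eq:holder} gives $\|Qu\|_2\le L^{2/3}\|u\|_2^{2/3}$. By iteration,
\begin{equation}\label{eq:absorb}
\|Q^ku\|_2\le L^2\|u\|_2^{(2/3)^k}.
\end{equation}
We fix some constants, all depending on $L$ only:
\[
\delta=\frac1{2048L^2},\quad q=\lceil16L^4\rceil,\quad R=\lceil4q/\delta\rceil^q+1,\quad\eta=\frac{\delta}{2(R+18)} .
\]
Partition the $\ell^1$ ball of radius $R+1$ in $\mathbb R^R$ into $b$ pieces of Euclidean diameter at most $\eta$. Choose $k\ge1$ such that $(bL(R+1)/\eta)^{(2/3)^k}\le2$. Choose an integer $J\ge2b(R+1)^2/\eta^3$, and put $n=kJ$.

\smallskip\noindent
\emph{Step 1. Among any $R$ functions $w_1,\dots,w_R$ with $\|w_i\|_2\le1$, two satisfy $\|Q^n(w_i-w_j)\|_1<\delta$.}

Let $p$ be the probability density proportional to $1+\sum_i|w_i|$, so that $\|p\|_2\le R+1$. Let $(X_t)$ be the chain with matrix $M$ and initial density $p$. Define $a_t=(Q^tw_i/Q^tp)_{i\le R}$, with value $0$ where $Q^tp=0$, and put $H_t=a_t(X_t)$. The vector $H_0$ has $\ell^1$ norm at most $R+1$, and
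\[
H_t=\E[H_0\mid X_t]=\E[H_0\mid X_t,X_{t+1},\dots].
\]
So $(H_t)$ is a reverse martingale, and its increments are orthogonal. Hence some $t\in\{0,k,\dots,n-k\}$ satisfies $\E|H_t-H_{t+k}|^2\le(R+1)^2/J$. For this $t$,
\begin{equation}\label{eq:slow}
\Pr(|H_t-H_{t+k}|>\eta)\le\eta/(2b).
\end{equation}

Call a piece $E$ \emph{heavy} if $\Pr(H_t\in E)\ge\eta/b$. The other pieces have total probability at most $\eta$. Let $E$ be heavy, and condition on $H_t\in E$. The density of $X_t$ is then at most $(b/\eta)Q^tp$, whose $L^2$ norm is at most $bL(R+1)/\eta$. By \eqref{eq:absorb}, the conditional density of $X_{t+k}$ has $L^2$ norm at most $2L^2$. By \eqref{eq:slow}, it gives mass at least $1/2$ to the set
\[
V_E=\{y:\operatorname{dist}(a_{t+k}(y),E)\le\eta\}.
\]
The Cauchy--Schwarz inequality yields $U(V_E)\ge1/(16L^4)$.

Take a maximal family of heavy pieces $E_l$ whose sets $V_{E_l}$ are pairwise disjoint. It has at most $q$ members. Pick $c_l\in E_l$. For every heavy $E$, the set $V_E$ meets some $V_{E_l}$, so all of $E$ is within $4\eta$ of $c_l$. The state space thus splits into sets $\Omega_0,\dots,\Omega_q$, some possibly empty, such that $\Pr(X_t\in\Omega_0)\le\eta$ and $|a_t-c_l|\le4\eta$ on $\Omega_l$ for $l\ge1$.

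The difference of two coordinates of $a_t$ is within $8\eta$ of a constant on each $\Omega_l$, $l\ge1$. On $\Omega_0$ it is bounded by $R+1$. Therefore
\[
\|Q^t(w_i-w_j)\|_1=\E|H_t^i-H_t^j|\le\sum_{l=1}^q\Big|\int_{\Omega_l}Q^t(w_i-w_j)\,dU\Big|+(R+17)\eta .
\]
The $R$ vectors $(\int_{\Omega_l}Q^tw_i\,dU)_{1\le l\le q}$ lie in $[-1,1]^q$. By the choice of $R$, two of them agree within $\delta/(2q)$ in each coordinate. For this pair the right-hand side is less than $\delta$. Since $Q$ contracts $L^1$, Step 1 follows.

\smallskip\noindent
\emph{Step 2. Approximation by an operator of bounded rank.}

Let $A$ be the restriction of $Q^n$ to $L_0^2$. Take a maximal subset of the image of the unit ball under $A$ whose points are at mutual $L^1$ distance at least $\delta$. By Step 1 it has fewer than $R$ points. Every point of the image is within $\delta$ of one of them in $L^1$, and within $2L$ of it in $L^4$. By \eqref{eq:holder}, it is within $\delta^{1/3}(2L)^{2/3}=1/8$ of it in $L^2$. Projecting orthogonally on the span of these points gives
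\[
A=A_1+A_2,\qquad\operatorname{rank}A_1\le R,\qquad\|A_1\|\le L,\qquad\|A_2\|\le1/8,
\]
where the norms are operator norms on $L_0^2$.

\smallskip\noindent
\emph{Step 3. A resolvent bound.}

We complexify $L_0^2$. For $|z|\ge1/4$, put $B(z)=I-(z-A_2)^{-1}A_1$, so that $z-A=(z-A_2)B(z)$. We have $\|(z-A_2)^{-1}\|\le8$ and $\|B(z)\|\le\Lambda:=1+8L$. Moreover $B(z)-I$ has rank at most $R$, so $|\det B(z)|\le\Lambda^R$.

By the spectral hypothesis, $\det B$ has no zero in $|z|>1/2$, and it equals $1$ at infinity. Thus $\ln(\Lambda^R/|\det B|)$ is a nonnegative harmonic function of $1/z$ in the disc of radius $2$, with value $R\ln\Lambda$ at the center. By Harnack's inequality it is at most $5R\ln\Lambda$ when $|z|=3/4$. On this circle, $|\det B(z)|\ge\Lambda^{-4R}$.

At most $2R$ singular values of $B(z)$ differ from $1$, and each is at most $\Lambda$. The smallest is therefore at least $\Lambda^{-6R}$. So $\|(z-A)^{-1}\|\le8\Lambda^{6R}$ for $|z|=3/4$, and Cauchy's formula gives $\|A^j\|\le8\Lambda^{6R}(3/4)^j$. We take $m(L)=nj$, with $j$ large enough to make this bound at most $e^{-1}$.
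\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(i) Let $n'=\max(n,N)$ and $r=r_{n'}$. Then $n'\le t^*-(s-1)N$, so $Nr^2\ge e^{4s-4}$. Consider the set $V=\{y:\sum_ix_iy_i\ge Nr/2\}$. By Hoeffding's inequality, $\nu^x_r(V^c)$ and $U(V)$ are both at most $e^{-Nr^2/8}$. Proposition~\ref{prop:L4} and H\"older's inequality give
\[
P^{n'}(x,V^c)\le K^3\nu_r^x(V^c)^{3/4},\qquad\pi(V)\le3K^3U(V)^{1/2}.
\]
Hence $d(n)\ge d(n')\ge1-4K^3\exp(-e^{4s-4}/16)$.

(ii) Let $l=\lceil\tr/N\rceil$, so that $lN\le\tau$ and $\lambda^{lN}\le e^{-1}$. By Proposition~\ref{prop:L4}(c), Lemma~\ref{lem:spec} applies to $M=P^{lN}$ with $L=K^3$. There is thus an integer $n_1\le m(K^3)\tau$ such that
\begin{equation}\label{eq:contr}
\|(P^\T)^{n_1}w\|_2\le e^{-1}\|w\|_2\qquad(w\in L_0^2).
\end{equation}
The density of $P^{n_0}(x,\cdot)-\pi$ belongs to $L_0^2$ and has norm at most $6K^3$. Therefore $d(n_0+jn_1)\le3K^3e^{-j}$ for all $j\ge0$. As $n_0\le t^*+\tau$, this proves (ii).

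(iii) This is the classical eigenvalue bound \cite[Chapter 12]{LP}. If $Pg=zg$ with $z\ne1$ and $g\ne0$, then $\pi(g)=0$. Hence $|z|^n\|g\|_\infty=\|P^ng\|_\infty\le2d(n)\|g\|_\infty$.

Items (i) and (ii) give $\tm(\varepsilon)=t^*+O_{D,\varepsilon}(\tau)$, and thus cutoff when $\tr=o(t^*)$. Item (iii) gives $\tm(\varepsilon)\ge(\tr-1)\ln\frac1{2\varepsilon}$ for $\varepsilon<1/2$. Together these give the order of $\tm(1/4)$. Finally, suppose that there is cutoff. For each $\varepsilon<1/2$ and all large $N$,
\[
(\tr-1)\ln\tfrac1{2\varepsilon}\le2\tm(1/4)\le C'(t^*+\tr),
\]
where $C'$ depends only on $D$. As $\varepsilon$ is arbitrary, $\tr=o(t^*)$.
\end{proof}

\begin{remark}
Some bound on the defect is necessary. Let $N$ be even, and let $f$ act as $(x_1,x_2)\mapsto(-x_2,x_1)$ on each consecutive pair of cells. Each pair turns around a $4$-cycle, and $D(f)=N/2$. The eigenvalues of $P$ are averages of $N/2$ numbers of the form $(1+\mathrm i^k)/2$, so $\tr=O(N)$. The function $\sum_j(x_{2j-1}+\mathrm ix_{2j})$ is an eigenfunction with eigenvalue $1-(1-\mathrm i)/N$. It has bounded increments, hence variance $O(N)$ at all times. Chebyshev's inequality then gives $\tm(1/4)\ge\frac12N\ln N-O(N)$.
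\end{remark}

\section{THE CASE OF EXPANSIVE ITERATIONS}\label{sec:exp}

In this section $G_f$ is $1$-expansive, that is, $D(f)\le1$. Let $h(x)$ be the stable cell at $x$ if there is one, and $h(x)=0$ otherwise. Every map $h:\Omega\to\{0,\dots,N\}$ arises in this way from exactly one $f$, and
\[
Pg(x)=\frac1N\sum_{0\le i\le N,\ i\ne h(x)}g(x^{(i)}).
\]

\begin{definition}
For $0\le i\le N$, let $\theta_i=U(h\ne i)$, and let $\theta=\min_i\theta_i$.
\end{definition}

The map $h$ is constant for $N+1$ functions: the negation, and the negation with one cell frozen. The number $\theta$ is the proportion of states at which $f$ differs from the nearest of them. These functions turn out to be the only obstruction to fast mixing.

\begin{theorem}\label{th:exp}
Let $N\ge18$ and $D(f)\le1$. Then $\lambda<1$ if and only if $\theta>0$. In that case, for an absolute constant $c>0$,
\[
cN/\theta\le\tau\le9N/\theta,\qquad d(n)\le\exp\Big(15-\frac{\theta(n-n_0)}{8N}\Big)\quad(n\ge n_0).
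\]
Consequently, $\tm(1/4)$ has order $N(\ln N+1/\theta)$, and cutoff holds if and only if $\theta\ln N\to\infty$.
\end{theorem}

The upper bounds come from the following one-step estimate, in which $U$ need not be stationary.

\begin{lemma}\label{lem:onestep}
For $N\ge18$ and real $g\in L_0^2$, we have $\|Pg\|_2^2\le(1-\frac\theta{4N})\|g\|_2^2$.
\end{lemma}

\begin{proof}
Put $\tilde Pg(x)=\frac1{N+1}\sum_{i=0}^Ng(x^{(i)})$. The characters $\chi_I=\prod_{i\in I}x_i$ are orthonormal eigenfunctions of $\tilde P$, with eigenvalues $1-2|I|/(N+1)$. Write $g=\sum_{I\ne\emptyset}\hat g_I\chi_I$, and define
\[
\mathcal R(g)=\E_U\sum_{i\ne h(x)}\big(g(x^{(i)})-Pg(x)\big)^2,\qquad W=\sum_{I\ne\emptyset}\frac{(|I|-1)(N-|I|)}{N-1}\,\hat g_I^2 .
\]
For each $x$, separating the term $i=h(x)$ gives
\[
\sum_{i=0}^N\big(g(x^{(i)})-\tilde Pg\big)^2=\sum_{i\ne h(x)}\big(g(x^{(i)})-Pg\big)^2+N(N+1)(Pg-\tilde Pg)^2 .
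\]
Averaging over $x$, we obtain
\begin{equation}\label{eq:anova}
(N+1)\big(\|g\|_2^2-\|\tilde Pg\|_2^2\big)=\mathcal R(g)+N(N+1)\|Pg-\tilde Pg\|_2^2 .
\end{equation}
By convexity, $\|Pg\|_2^2\le\frac{N+1}{N-1}\|\tilde Pg\|_2^2+\frac{N+1}2\|Pg-\tilde Pg\|_2^2$. We eliminate the last norm with \eqref{eq:anova} and expand in characters. Since $k(N+1-k)-N=(k-1)(N-k)$, the result is
\begin{equation}\label{eq:key}
\|g\|_2^2-\|Pg\|_2^2\ge\frac{\mathcal R(g)+4W}{2N}.
\end{equation}

Write $g=g_1+g_2$, where $g_1$ collects the terms with $|I|\in\{1,N\}$. For $2\le k\le N-1$ we have $(k-1)(N-k)\ge N-2$. This gives $\|g_2\|_2^2\le2W$ and, by \eqref{eq:anova},
\[
\mathcal R(g_2)\le\sum_{2\le|I|\le N-1}\frac{4|I|(N+1-|I|)}{N+1}\,\hat g_I^2\le\frac{8(N-1)^2}{(N+1)(N-2)}W\le8W .
\]
As $\mathcal R$ is a nonnegative quadratic form,
\begin{equation}\label{eq:R1}
\mathcal R(g_1)\le\big(\sqrt{\mathcal R(g)}+\sqrt{8W}\big)^2\le3(\mathcal R(g)+4W).
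\end{equation}

It remains to bound $\mathcal R(g_1)$ from below. Put $\psi_i=x_i$ for $i\ge1$ and $\psi_0=-\prod_ix_i$. These functions are orthonormal. Write $g_1=-a_0\psi_0+\sum_{i\ge1}a_i\psi_i$. Then $g_1(x^{(i)})+2a_i\psi_i(x)$ does not depend on $i\in\{0,\dots,N\}$. Therefore
\[
\mathcal R(g_1)=4\sum_i\theta_ia_i^2-\frac4N\Big\|\sum_{i\ne h}a_i\psi_i\Big\|_2^2 .
\]
Choose $j$ with $\theta_j=\theta$. As $\sum_i(1-\theta_i)=1$, we have $\theta_i\ge1/2$ for $i\ne j$. Moreover,
\[
\sum_{i\ne h}a_i\psi_i=\sum_{i\ne j}a_i\psi_i+\mathbf 1_{h\ne j}\,a_j\psi_j-\mathbf 1_{h\ne j}\,a_h\psi_h .
\]
The squared norm of this function is at most
\[
3\Big(\theta a_j^2+\sum_{i\ne j}(2-\theta_i)a_i^2\Big)\le9\sum_i\theta_ia_i^2 .
\]
For $N\ge18$ we conclude that $\mathcal R(g_1)\ge2\theta\|g_1\|_2^2$. Together with \eqref{eq:R1} and $\|g_2\|_2^2\le2W$, this gives $\theta\|g\|_2^2\le2(\mathcal R(g)+4W)$. The lemma now follows from \eqref{eq:key}.
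\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exp}]
By Lemma~\ref{lem:onestep} and duality, $P^\T$ has norm at most $1-\theta/(8N)$ on $L_0^2$. If $\theta>0$, this gives $\lambda<1$ and $\tau\le9N/\theta$. It also gives the bound on $d(n)$, by Proposition~\ref{prop:L4}(b), because $3K^3<e^{15}$ when $D=1$.

Keep $j$ and $\psi=\psi_j$ from the previous proof, and let $P'$ be the matrix associated with $h\equiv j$. It is symmetric, and $P'\psi=\pm\psi$. In particular, $\lambda=1$ if $\theta=0$. In general, $\|(P-P')g\|_1\le2\theta\|g\|_\infty/N$ for all $g$. From the identity $P^n-P'^n=\sum_{t<n}P'^t(P-P')P^{n-1-t}$ we get
\[
|\langle\psi,P^n\psi\rangle|\ge1-2n\theta/N .
\]
For $n=n_1$, the left-hand side is at most $e^{-1}$ by \eqref{eq:contr}. Hence $m(K^3)\tau\ge n_1\ge N/(4\theta)$. The last assertions follow from Theorem~\ref{th:main}.
\end{proof}

\section{APPLICATION TO PSEUDORANDOM GENERATORS}\label{sec:ham}

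\subsection{The cube without a Hamiltonian cycle}

The generators of \cite{CHGWB,CCGH} replace the arcs of a directed Hamiltonian cycle of the cube by loops. They output the state reached after a fixed number of iterations. We treat a slightly larger class.

\begin{definition}
A function $f$ is \emph{cyclic} if it has exactly one stable cell at each state, and if $\bar h:x\mapsto x^{(h(x))}$ is a permutation of $\Omega$ with no cycle of length $2$.
\end{definition}

The Hamiltonian case is the one where $\bar h$ has a single cycle. For cyclic $f$, the matrix $P$ is doubly stochastic. Also $\theta_0=1$, and for $i\ge1$ the set $\{h=i\}$ contains at most one end of each edge in direction $i$. So $\theta\ge1/2$, and Theorem~\ref{th:exp} already gives cutoff at $t^*$ with a window of order $N$. The law of the state can in fact be identified well before that time.

\begin{theorem}\label{th:ham}
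There is an absolute constant $C$ such that, for every cyclic $f$, every $x$, and every $n\ge1$,
\[
\|P^n(x,\cdot)-\nu^x_{r_n}\|_\TV\le C\sqrt{N/n}.
\]
\end{theorem}

We need two lemmas. Changing the signs of the cells, we may assume that $x=(1,\dots,1)$. We write $\nu_n=\nu^x_{r_n}$ and $\mu_n=P^n(x,\cdot)$.

\begin{lemma}\label{lem:approx}
For $n\ge N$, we have $\epsilon_n:=|\nu_nP-\nu_{n+1}|_1\le15r_n/N$.
\end{lemma}

\begin{proof}
Let $\nu=\nu^x_r$ with $r=e^{-2t}\le\rho$, and put
\[
\xi_i(y)=\frac{\nu(y^{(i)})}{\nu(y)}-1=\frac{-2ry_i}{1+ry_i}\qquad(1\le i\le N).
\]
Under $\nu$ these variables are independent, centered, and bounded by $3r$. Differentiating the product gives
\[
\partial_t\nu=\nu\sum_i\xi_i,\qquad\partial_t^2\nu=\nu\Big(\sum_{i\ne j}\xi_i\xi_j-2\sum_i\xi_i\Big).
\]
Hence $|\partial_t\nu|_1\le3\sqrt N\,r$ and $|\partial_t^2\nu|_1\le18Nr^2+6\sqrt N\,r\le24Nr$. By Taylor's formula at $t=n/N$, the measure $\nu_{n+1}$ is within $12r_n/N$ of $\nu_n(1+\frac1N\sum_i\xi_i)$.

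Each state $y$ has one loop and exactly one missing incoming arc, say in direction $j(y)$. So $\nu_nP(y)=\nu_n(y)\big(1+\frac1N\sum_{i\ne j(y)}\xi_i(y)\big)$. The omitted term contributes at most $3r_n/N$.
\end{proof}

\begin{lemma}\label{lem:poinc}
For $n\ge N$ and any real functions $g,g'$ on $\Omega$,
\[
\Var_{\nu_n}(g)\le10N\sum_{y,z}\nu_n(y)P(y,z)\big(g(y)-g'(z)\big)^2 .
\]
\end{lemma}

\begin{proof}
Write $\nu=\nu_n$, and let
\[
\mathcal D'=\sum_y\nu(y)\sum_{i=0}^N\big(g(y)-g'(y^{(i)})\big)^2 .
\]
Let $\mathcal D$ be the same sum without the terms $i=h(y)$. The claim is that $\Var_\nu(g)\le10\mathcal D$.

For $z=\bar h(y)$, write
\[
g(y)-g'(z)=[g(y)-g'(y)]-[g(z)-g'(y)]+[g(z)-g'(z)].
\]
The three brackets occur in $\mathcal D$, because every state has a loop and $\bar h(z)\ne y$. Since $\nu(y)\le2\nu(z)$ and $\bar h$ is a bijection, the missing terms sum to at most $9\mathcal D$. Thus $\mathcal D'\le10\mathcal D$.

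Now add an independent uniform sign $y_0$ to the cells. Define $\Phi(y_0,y)=g(y)$ if $y_0y_1\cdots y_N=1$, and $\Phi(y_0,y)=g'(y)$ otherwise. Then $\Var\Phi\ge\frac12\Var_\nu(g)$. Variance is subadditive for product measures, so $\Var\Phi$ is bounded by a sum over the edges of the $(N+1)$-cube. An edge whose ends have masses $a$ and $b$ contributes $\frac{ab}{a+b}\le a$ times the squared increment of $\Phi$. Taking for $a$ the mass of the end with product $1$ gives $\Var\Phi\le\frac12\mathcal D'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ham}]
For probability measures $\mu,\nu$ with $\nu>0$, put
\[
\Psi(\mu,\nu)=\sum_y\frac{\mu(y)^2}{\mu(y)+\nu(y)}\in[0,1].
\]
This quantity is $1$-Lipschitz in $\nu$ for $|\cdot|_1$. Let $n\ge N$, $g=\mu_n/(\mu_n+\nu_n)$, and $g'=\mu_nP/(\mu_nP+\nu_nP)$. Expanding the square shows that
\[
\Psi(\mu_n,\nu_n)-\Psi(\mu_nP,\nu_nP)=\sum_{y,z}(\mu_n+\nu_n)(y)P(y,z)\big(g(y)-g'(z)\big)^2 .
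\]
By Lemma~\ref{lem:poinc},
\begin{equation}\label{eq:diss}
\Var_{\nu_n}(g)\le10N\big(\Psi(\mu_n,\nu_n)-\Psi(\mu_{n+1},\nu_{n+1})+\epsilon_n\big).
\end{equation}

Put $e_n=|\mu_n-\nu_n|_1$. We have $g=\varphi_n/(1+\varphi_n)$, with $\varphi_n$ as in Proposition~\ref{prop:L4}. Let $Y,Y'$ be independent with law $\nu_n$. By Jensen's inequality, the Cauchy--Schwarz inequality, and Proposition~\ref{prop:L4}(a),
\begin{align*}
e_n&\le\E|\varphi_n(Y)-\varphi_n(Y')|\\
&=\E\big[|g(Y)-g(Y')|\,(1+\varphi_n(Y))(1+\varphi_n(Y'))\big]\le(1+K^3)^2\sqrt{2\Var_{\nu_n}(g)} .
\end{align*}
Lemma~\ref{lem:approx} gives $\sum_{j\ge k}\epsilon_j\le15r_k$ for $k\ge N$. Summing \eqref{eq:diss}, we thus find $\sum_{n\ge N}e_n^2\le C_1N$ for an absolute constant $C_1$.

If $n\ge2N$, some $k\in[n/2,n]$ therefore satisfies $e_k^2\le2C_1N/n$. Since $e_{j+1}\le e_j+\epsilon_j$, we get $e_n\le\sqrt{2C_1N/n}+15e^{-n/N}$. This proves the theorem for $n\ge2N$. For $n<2N$ it is trivial.
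\end{proof}

\subsection{The number of iterations}

The mixing time bound of \cite{CCGH} concerns the lazy chain $(I+P)/2$, so we treat both chains.

\begin{corollary}\label{cor:ham}
Fix $s\in\mathbb R$ and $\varepsilon\in(0,1)$. As $N\to\infty$, uniformly over all cyclic functions,
\[
d(\lfloor t^*+sN\rfloor)\longrightarrow\erf\big(e^{-2s}/\sqrt8\big),
\]
\[
\tm(\varepsilon)=\frac14N\ln N-\frac N2\ln\big(\sqrt8\,\erf^{-1}(\varepsilon)\big)+o(N).
\]
The mixing time of the lazy chain is $2\tm(\varepsilon)+o(N)$.
\end{corollary}

\begin{proof}
Theorem~\ref{th:ham} shows that $P^n(x,\cdot)\to U$ as $n\to\infty$, so $\pi=U$. For $n=\lfloor t^*+sN\rfloor$, it allows us to replace $P^n(x,\cdot)$ by $\nu^x_{r_n}$, with an error $O((\ln N)^{-1/2})$. Here $r_n\sqrt N\to\beta=e^{-2s}$. The density of $\nu^x_{r_n}$ is bounded in $L^2$. By the central limit theorem, it converges in law under $U$ to $e^{\beta Z-\beta^2/2}$, where $Z$ is standard normal. Hence
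\[
d(n)\to\tfrac12\E\big|e^{\beta Z-\beta^2/2}-1\big|=\erf(\beta/\sqrt8).
\]
Inverting this limit gives $\tm(\varepsilon)$.

After $2n$ or $2n+1$ steps, the lazy chain has law $P^k(x,\cdot)$ averaged over a binomial $k$. With probability tending to $1$, $|k-n|\le n^{2/3}=o(N)$. In this range $\|\nu^x_{r_k}-\nu^x_{r_n}\|_\TV\to0$, by the bound $|\partial_t\nu|_1\le3\sqrt N\,r$. The distance to $U$ therefore has the same limit as $d(n)$.
\end{proof}

In particular, the lazy chain mixes in $\frac12N\ln N+O_\varepsilon(N)$ steps, which proves the conjecture of \cite{CCGH}. The choice of the cycle affects the mixing time only by $o(N)$. Balanced Gray codes and the reflected Gray code are equivalent at this precision.

\begin{remark}
The hash function of \cite{GB} returns the last state of some CIs. Suppose that the strategy is uniform of length $n$ and independent of the initial state. With $f_0$, the digest from a given initial state has a fixed parity, so it stays at distance at least $1/2$ from uniform. With a cyclic function, Corollary~\ref{cor:ham} gives the length at which it becomes uniform within $\varepsilon$. This is a statistical statement, and it does not imply collision resistance.
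\end{remark}

\section{CONCLUSION}

Topological mixing of CIs has been given a sharp quantitative form. For functions of bounded defect, the relaxation time decides whether there is a cutoff, and a cutoff can occur only at $\frac14N\ln N$. For $1$-expansive iterations, the criterion is $\theta\ln N\to\infty$. For the cube without a Hamiltonian cycle, the limit profile is that of the unperturbed cube.

Several questions remain open. The constant $C(D)$ produced by Lemma~\ref{lem:spec} is very large, and a direct estimate like Lemma~\ref{lem:onestep} would be useful for $D\ge2$. We do not know how fast $D$ may grow with $N$ before the constant $\frac14$ fails. It would also be interesting to find the limit profiles when $\theta\ln N$ has a finite limit.

\end{document}
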